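# Nonlinear Hall response in the driving dynamics of interacting fermions in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Berry curvature dipole can be measured in the Bloch oscillations of an interacting Fermi gas. Starting from the multiband Schrödinger equation, we prove that the Hall displacement is given by the Berry curvature averaged over the exact momentum distribution, with an error bound independent of the system size. In a narrow band the ratio of interaction to bandwidth is arbitrary. We then consider an alternating current (ac) force whose frequency lies above these two energies and below the band gap. If the static susceptibility of the dipole is finite, the second harmonic keeps measuring the equilibrium dipole for a number of cycles that exceeds every power of the small parameter. In an exactly flat band, where free atoms give no signal, we find a nonzero response generated by the Hubbard interaction.

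## I. Introduction

Hall measurements have long been used to probe the carriers of a conductor, and since the discovery of the quantum Hall effect they have also probed the geometry of Bloch states [1]. A force gives a particle a transverse velocity proportional to the Berry curvature. The linear Hall response adds up this velocity over the occupied states.

With time-reversal symmetry (TRS) the sum is zero. If inversion symmetry is broken, a second-order response remains, governed by the Berry curvature dipole (BCD) [2,3]. It has been observed in WTe$_2$ [4]. In a clean system it takes the form of a transverse acceleration [5]. Chen and Zheng proposed to detect it in the Bloch oscillations of ultracold fermions, either from the early growth of the Hall velocity under a direct current (dc) force or from frequency doubling under an ac force [6]. Their analysis is semiclassical and assumes noninteracting atoms. Later work treated strong fields [7,8] and corrections to the semiclassical limit [9], again for independent particles.

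Interactions are harder to include, because collisions change the momentum distribution, heat the gas, and populate higher bands. Resta expressed the nonlinear Hall conductivity through the Berry curvature of an adiabatically followed many-body ground state [10]. Quasiparticle renormalization [11] and mean-field exchange [12] have also been studied, as have nonequilibrium steady states [13]. To our knowledge, no existing treatment bounds its error for a partially filled interacting band in the thermodynamic limit, or proves that the signal survives collisions.

In this paper we obtain both statements. We first prove a formula for the Hall displacement that holds for any initial state. It contains the formula of Ref. [6] as the noninteracting case and extends it to strongly correlated narrow bands. We then show that it stays valid for superpolynomially long times, and that the ac signal retains its equilibrium value over such times.

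The frequency window we use is familiar from shaken lattices [14] and from optical sum rules of flat bands [15]. Our tools come from the rigorous theory of slow heating [16], of many-body adiabatic evolution [17], and of perturbed gapped systems [18]; a time-dependent version of Ref. [18] is given in Ref. [19]. Interband scattering rates of slowly driven narrow bands were bounded in Ref. [20]. Here the upper bands may be as wide as the gap, and heating inside the lowest band must be controlled as well, so we give the argument in full.

Section II defines the model. The displacement formula is derived in Sec. II A and extended to long times in Sec. II B. The ac response and an example are treated in Sec. II C. Section III contains the conclusions.

## II. Bloch oscillations

We consider spin-1/2 fermions on a two-dimensional lattice of $L\times L$ cells with periodic boundary conditions. Each cell has unit area and finitely many orbitals. A uniform force $\mathbf F=\dot{\mathbf q}$, with $\mathbf q(0)=0$, enters through

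$$
H(t)=\sum_{\mathbf k,\sigma}a^\dagger_{\mathbf k\sigma}\,h(\mathbf k+\mathbf q(t))\,a_{\mathbf k\sigma}+V,\qquad h(\mathbf k)=\epsilon(\mathbf k)+\Delta\,\kappa(\mathbf k). \tag{1}
$$

Here $a_{\mathbf k\sigma}$ is the vector of orbital Fourier modes, with phases taken at the actual orbital positions. The scalar $\epsilon=We(\mathbf k)$ is the dispersion of the lowest band, and $P(\mathbf k)$ is its rank-one projector. The matrix $\kappa$ satisfies $\kappa P=0$ and $\kappa\ge Q\equiv1-P$. Thus $W$ measures the bandwidth and $\Delta$ the direct gap. The functions $e$ and $\kappa$ are analytic, meaning that the hopping decays exponentially. The interaction $V=U\sum_{ij}v_{ij}n_in_j$ is translation invariant and of finite range, with $U\ge0$ and $v_{ij}$ of either sign.

We set $\hbar=1$ and measure energies in units of the driving rate $\omega$, which is the Bloch frequency or the ac frequency. Positive constants $C$ and $c$, and those implied by $O(\cdot)$, may depend on $e$, $\kappa$, $v$, on bounds for $\mathbf F$ and its derivatives, and on the fixed numbers $t_0$ and $p$ below. They never depend on $L$, $W$, $U$, $\Delta$, the temperature or the state.

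Angular brackets denote expectation values per cell, and $\int_{\mathbf k}=L^{-2}\sum_{\mathbf k}$. For a matrix function $b(\mathbf k)$ we write $\hat b=\sum a^\dagger_{\mathbf k\sigma}b(\mathbf k+\mathbf q)a_{\mathbf k\sigma}$. We follow two quantities,

$$
\mathbf X(t)=\int_0^t dt'\,\langle\nabla_{\mathbf q}H\rangle,\qquad E(t)=\Delta\langle\hat\kappa\rangle . \tag{2}
$$

The first is the center-of-mass displacement multiplied by the filling. The second is the energy stored in interband excitations. The exact momentum distribution $n(\mathbf k,t)$ is the expectation value of $\hat n_{\mathbf k}=\sum_\sigma a^\dagger_{\mathbf k\sigma}a_{\mathbf k\sigma}$. The Berry curvature is $\Omega_{\alpha\beta}=i\,\mathrm{tr}\,P[\partial_\alpha P,\partial_\beta P]$, and $\Omega=\Omega_{xy}$. Repeated Cartesian indices are summed.

### A. Short-time dc driving

We begin with a fixed time interval. The force may be switched on suddenly, and TRS is not yet assumed.

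**Theorem 1.** *Let $\Delta\ge1$, and let $\mathbf F$ and $\dot{\mathbf F}$ be bounded on $[0,t_0]$. For every initial state and all $t\le t_0$,*

$$
\begin{aligned}
X_\alpha(t)={}&\int_0^t dt'\int_{\mathbf k}n(\mathbf k,0)\big[\partial_\alpha\epsilon(\mathbf k+\mathbf q(t'))-\Omega_{\alpha\beta}(\mathbf k+\mathbf q(t'))F_\beta(t')\big]\\
&+O\big(E(0)+U(1+W)+\Delta^{-1}\big).
\end{aligned}\tag{3}
$$

*Proof.* For an analytic $b$, the Heisenberg equation reads

$$
\frac{d}{dt}\langle\hat b\rangle=F_\beta\langle\widehat{\partial_\beta b}\rangle+\Delta\langle\widehat{i[\kappa,b]}\rangle+\langle i[V,\hat b]\rangle . \tag{4}
$$

The last term is $O(U)$, because $\hat b$ has a summable real-space kernel and $V$ has finite range.

The one-body density matrix at each $\mathbf k$ lies between 0 and 1, and $\langle\hat Q\rangle\le E/\Delta$. The Cauchy–Schwarz inequality therefore gives

$$
|\langle\hat b\rangle|\le C\sqrt{E/\Delta}\le C(E+\Delta^{-1})\qquad\text{if }PbP=0. \tag{5}
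$$

Define $\xi_\alpha=i[\partial_\alpha P,P]$. Differentiating $\kappa P=0$ gives $(\partial_\alpha\kappa)P=-\kappa\,\partial_\alpha P$, from which

$$
\partial_\alpha\kappa=Q(\partial_\alpha\kappa)Q+i[\kappa,\xi_\alpha]. \tag{6}
$$

Direct calculation also gives $P\xi_\alpha P=0$ and $P(\partial_\beta\xi_\alpha)P=\Omega_{\alpha\beta}P$.

The first term of Eq. (6) contributes at most $CE$ to $\Delta\langle\widehat{\partial_\alpha\kappa}\rangle$. For the second we use Eq. (4) with $b=\xi_\alpha$, and then Eq. (5) with $b=\partial_\beta\xi_\alpha-\Omega_{\alpha\beta}$. This yields

$$
\Delta\langle\widehat{\partial_\alpha\kappa}\rangle=\frac{d}{dt}\langle\hat\xi_\alpha\rangle-F_\beta\langle\hat\Omega_{\alpha\beta}\rangle+O(E+U+\Delta^{-1}). \tag{7}
$$

It remains to bound $E$. Since $\hat\epsilon$ commutes with $\hat\kappa$,

$$
\frac{d}{dt}\big(E+\langle V\rangle\big)=\Delta F_\alpha\langle\widehat{\partial_\alpha\kappa}\rangle+\langle i[\hat\epsilon,V]\rangle ,
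$$

and the last term is $O(UW)$. We insert Eq. (7). The curvature drops out by antisymmetry, so the quantity $\mathcal E=E+\langle V\rangle-F_\alpha\langle\hat\xi_\alpha\rangle$ obeys

$$
|\dot{\mathcal E}|\le C\big[E+U(1+W)+\Delta^{-1}\big],\qquad |\mathcal E-E|\le \tfrac12E+C(U+\Delta^{-1}).
$$

The second inequality follows from the first bound in Eq. (5). Grönwall's inequality now gives $E(t)\le C[E(0)+U(1+W)+\Delta^{-1}]$.

We add $\langle\widehat{\partial_\alpha\epsilon}\rangle$ to Eq. (7) and integrate. The boundary values of $\langle\hat\xi_\alpha\rangle$ are bounded by Eq. (5). This gives Eq. (3) with $n(\mathbf k,t')$ in place of $n(\mathbf k,0)$. Finally, each $\hat n_{\mathbf k}$ commutes with the one-body part of $H$. The average of a fixed analytic function over $n(\mathbf k,t)$ therefore changes at a rate $O(U)$, and replacing $n(\mathbf k,t')$ by $n(\mathbf k,0)$ costs $O(U(1+W))$. ∎

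Now assume TRS, $h(-\mathbf k)=h(\mathbf k)^*$, and start from equilibrium. Then $n$ and $\epsilon$ are even and $\Omega$ is odd. For a constant force $F\mathbf e_y$, the group-velocity part of $X_x$ is odd in $F$ and the Hall part is even. They can be separated by reversing the force [21]:

$$
\frac{X_x(t;F)+X_x(t;-F)}{2}=\frac12DF^2t^2+O(F^4t^4),\qquad D=-\int_{\mathbf k}n(\mathbf k,0)\,\partial_y\Omega(\mathbf k), \tag{8}
$$

up to the error in Eq. (3). The coefficient $D$ is the BCD of the interacting gas.

For free fermions in the lowest band, Eq. (8) is the result of Ref. [6], now with an error $O(1/\Delta)$. For $W,U\ll1\ll\Delta$ and $E(0)\ll1$, the error is small at any value of $U/W$. The gas need not have a Fermi surface or quasiparticles.

### B. Long-time dc driving

The Grönwall bound grows exponentially with time. This reflects a physical danger, since an atom in a wide upper band can gain energy and promote further atoms. We now show that this process does not start for a very long time.

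From here on we assume TRS and

$$
W,\ U,\ |\mu|,\ T\le\eta,\qquad \Delta\ge1/\eta, \tag{9}
$$

with $\eta$ small. At $t=0$ the gas is in the Gibbs state with temperature $T$ and chemical potential $\mu$, including the limit $T\to0$. The force is smooth, vanishes for $t\le0$, and is bounded together with each of its derivatives. It may, for example, be ramped up to a constant.

**Theorem 2.** *Fix an integer $p\ge1$. For sufficiently small $\eta$, one has $E(t)\le C/\Delta$ for all $0\le t\le\Delta^p$. Consequently Eq. (3) holds with error $O(\eta)$ in every interval of length $t_0$ that starts in this range, with $n$ taken at the start of the interval.*

The proof has five steps.

*1. Moving frame.* By TRS, $P$ and $Q$ have zero Chern numbers, so they admit analytic Bloch frames [22]. Let $u(\mathbf k)$ be the resulting unitary matrix, with its first column in the lowest band. The components of $\psi_{\mathbf k}=u(\mathbf k+\mathbf q)^\dagger a_{\mathbf k}$ define lattice fermions $c$ for the lowest band and $d$ for the upper bands. In this frame the Hamiltonian is $\Delta K+B$, where

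$$
K=\sum d^\dagger_{\mathbf k}\kappa_d(\mathbf k+\mathbf q)d_{\mathbf k},\qquad B=\hat\epsilon+V(\mathbf q)-\mathbf F\cdot\sum\psi^\dagger_{\mathbf k}\,(iu^\dagger\nabla u)\,\psi_{\mathbf k}. \tag{10}
$$

Here $\kappa_d\ge1$, and $V(\mathbf q)$ is the interaction written in terms of $c$ and $d$. Let $N_d$ be the number of $d$ particles and $\Pi$ the projector on $N_d=0$.

*2. Local operators.* By a *local polynomial* we mean a translation-invariant, number-conserving, normal-ordered polynomial in $c$ and $d$, of bounded degree and without constant term. We write $M=O(x)$ if its real-space coefficients, and each of their time derivatives, are bounded by $Cx\,e^{-c\ell}$. Here $\ell$ is the diameter of the set of cells involved. Then $\|M\|\le CxL^2$. The commutator of an $O(x)$ and an $O(x')$ polynomial is $O(xx')$, since each of its terms contains a contraction.

We have $K=O(1)$ and $B=O(\zeta)$, where $\zeta=1$ in general. We keep $\zeta$ explicit for use in Sec. II C.

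Split $M=M_c+M_d+M_\times$. The terms of $M_c$ contain neither $d^\dagger$ nor $d$, those of $M_d$ contain both, and those of $M_\times$ contain only one of the two kinds. For Hermitian $M=O(x)$ we need three facts.

(a) Applying the Cauchy–Schwarz inequality to each monomial gives

$$
\pm M_d\le CxN_d,\qquad |\langle M_\times\rangle|\le Cx\langle N_d\rangle^{1/2}. \tag{11}
$$

(b) There is a Hermitian $S=O(x)$ of type $\times$ with $i[S,K]=-M_\times$. To construct it, write $M_\times=M_++M_+^\dagger$, where $M_+$ contains the $d^\dagger$, and set

$$
S=-i\int_0^\infty d\tau\,e^{-\tau K}M_+e^{\tau K}+\mathrm{H.c.}
$$

The conjugation acts on each $d^\dagger$ by $e^{-\tau\kappa_d}$. The Hermitian part of $\kappa_d$ is at least $1/2$ in a complex strip of momenta, so this kernel is bounded by $Ce^{-\tau/2-c\ell}$. Time derivatives only add powers of $\tau$. Hence the integral converges to an $O(x)$ polynomial.

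(c) We use the fermionic Lieb–Robinson bound [23] in the following form. Let $\mathcal U$ be generated by a time-dependent local polynomial whose size, integrated over time, is at most $C\Lambda$, with $\Lambda\ge1$. Let $A$ be even, with $\|A\|\le1$, and supported in a disc of radius $\Lambda$. For every $r\ge0$ there is an even $A_r$, with $\|A_r\|\le1$ and supported in a disc of radius $C\Lambda+r$, such that

$$
\|\mathcal U^\dagger A\,\mathcal U-A_r\|\le Ce^{-cr}. \tag{12}
$$

Summing over the differences $A_{r+1}-A_r$ gives $\|[M,\mathcal U^\dagger A\,\mathcal U]\|\le Cx\Lambda^2$.

*3. Dressing.* Put $m=4p+6$ and $Y=e^{iS}$, with $S=\sum_{j=1}^m\Delta^{-j}S_j$. The dressed state $\rho'=Y\rho Y^\dagger$ evolves with

$$
H'=Y(\Delta K+B)Y^\dagger-\int_0^1d\lambda\,e^{i\lambda S}\dot Se^{-i\lambda S}.
$$

For $0\le j<m$, the coefficient of $\Delta^{-j}$ in $H'$ is $i[S_{j+1},K]+M_j$. Here $M_0=B$, and $M_j$ is built from $K$, $B$, $S_1,\dots,S_j$ and time derivatives. Using (b), we choose $S_{j+1}$ to cancel $(M_j)_\times$.

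By induction $S_j=O(\zeta)$. For $j\ge1$, the only term of $M_j$ that is linear in $B$ is $-\dot S_j$, which is of type $\times$. Taylor's formula then gives

$$
H'=\Delta K+G_c+G_d+R,\qquad G_c=B_c+O(\zeta^2/\Delta),\qquad G_d=O(\zeta). \tag{13}
$$

The remainder $R$ is $\Delta^{-m}$ times a combination, with bounded total weight, of operators $e^{i\lambda S}Me^{-i\lambda S}$ with $M=O(1)$ and $0\le\lambda\le1$.

All these operators depend only on $\mathbf q$ and its derivatives at the same instant. We denote expectations in $\rho'$ by $\langle\cdot\rangle'$ and write $\nu(t)=\langle N_d\rangle'$.

*4. Initial state.* At $t=0$ we have $\dot S=0$. Thus $\rho'$ minimizes the free energy $\mathrm{tr}\,\rho'(H'-\mu N)-T\mathcal S(\rho')$, where $\mathcal S$ is the entropy. Let $\rho'_c$ and $\rho'_d$ be its reduced states. We compare $\rho'$ with the product of $\rho'_c$ and the $d$ vacuum.

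For large $\Delta$, Eq. (11) gives $\Delta K+G_d-\mu N_d\ge\Delta N_d/2$. Together with subadditivity of the entropy, the comparison yields

$$
\tfrac12\Delta\,\nu L^2-T\mathcal S(\rho_d')\le2\|R\|\le C\Delta^{-m}L^2 .
$$

The variational principle for free modes of energy $\Delta/4$ gives

$$
\tfrac14\Delta\,\nu L^2-T\mathcal S(\rho_d')\ge-CTe^{-\Delta/4T}L^2 .
$$

Subtracting, we find $\nu(0)\le C\Delta^{-m}$.

*5. Propagation.* Let $\mathcal U$ be the evolution generated by $H'-R$ up to a time $t\le\Delta^p$. It preserves the range of $\Pi$. Let $A$ be the occupation of one $d$ mode in one cell, so that $\mathcal U^\dagger A\,\mathcal U\,\Pi=0$.

We apply (c) with $\Lambda=\Delta^{p+1}$, treating $e^{i\lambda S}$ as an additional piece of the evolution. Duhamel's formula gives

$$
\big|\mathrm{tr}\,\rho'(t)A-\mathrm{tr}\,\rho'(0)\,\mathcal U^\dagger A\,\mathcal U\big|\le C\Delta^{-m}t\Lambda^2\le C\Delta^{3p+2-m}.
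$$

Next choose $r$ in Eq. (12) so that $e^{-cr}=\Delta^{-m}$. The disc supporting $A_r$ has area at most $C\Lambda^2$. Let $\Pi_0$ project on the absence of $d$ particles in this disc. Since $\Pi$ is the product of $\Pi_0$ and a projector outside the disc,

$$
\|\Pi_0A_r\Pi_0\|=\|\Pi A_r\Pi\|\le C\Delta^{-m}.
$$

By translation invariance, $\mathrm{tr}\,\rho'(0)(1-\Pi_0)\le C\Lambda^2\nu(0)$. The Cauchy–Schwarz inequality then gives $|\mathrm{tr}\,\rho'(0)A_r|\le C\Delta^{p+1-m/2}$. With $m=4p+6$, these estimates combine to

$$
\nu(t)\le C\Delta^{-p-2}\qquad(t\le\Delta^p). \tag{14}
$$

To undo the dressing, note that $YN_dY^\dagger=N_d+i[S,N_d]$ up to an operator of norm $C\zeta^2L^2/\Delta^2$. The commutator is $O(\zeta/\Delta)$ and of type $\times$. By Eq. (11), $\langle N_d\rangle\le C(\nu+\zeta^2/\Delta^2)$. Therefore

$$
E(t)\le C\Delta\langle N_d\rangle\le C(\Delta^{-2}+\zeta^2/\Delta), \tag{15}
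$$

which proves Theorem 2. ∎

Under a dc force the Hall displacement thus remains a Berry curvature average for a superpolynomial number of Bloch periods. However, collisions may change $n(\mathbf k,t)$ on the time scale $1/U$. To keep the equilibrium BCD beyond that time we turn to an ac force.

### C. ac driving

We take $\mathbf q(t)=af(t)\mathbf e_y$ with $0<a\le1$. The smooth function $f$ vanishes for $t\le0$ and equals $\sin t$ for $t\ge2\pi$. In physical units, $a$ is the force amplitude divided by $\omega$. In the cycle that starts at $t_j=2\pi j$, $j\ge1$, we define the measured dipole by the second harmonic of the transverse displacement,

$$
D_j^{\rm meas}=-\frac{4}{\pi a^2}\int_0^{2\pi}dt\,\cos(2t)\,X_x(t_j+t). \tag{16}
$$

We also need one equilibrium quantity. Let $\hat D=-\sum_{\mathbf k}\partial_y\Omega(\mathbf k)\,\hat n_{\mathbf k}$, whose Gibbs average per cell is the $D$ of Eq. (8). Let $\eta L^2\Phi(\theta)$ be the grand potential of $H(0)+\theta\eta\hat D$. For $\theta>0$ define

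$$
w(\theta)=\max_\pm\,[\Phi(0)\pm\theta D-\Phi(\pm\theta)]\ge0 .
$$

This measures how far the concave function $\Phi$ departs from its tangent. A finite static susceptibility of $\hat D$ means $w(\theta)\le\chi\theta^2$ for small $\theta$.

**Theorem 3.** *Assume Eq. (9), fix an integer $p\ge1$, and let $\eta$ be sufficiently small. For all $t_j\le\eta^{-p}$, the energy absorbed per cell up to time $t_j$ is $O(\eta(a^2+\eta))$. Moreover, for every $\theta>0$,*

$$
|D_j^{\rm meas}-D|\le C\Big(a^2+\frac{\eta}{a^2}\Big)+\frac{C(a^2+\eta)+w(\theta)}{\theta}. \tag{17}
$$

In particular, suppose that $\limsup_{L\to\infty}w(\theta)\le\chi\theta^2$ for $\theta\le\theta_0$, with $\chi$ and $\theta_0$ independent of $\eta$ and $\Delta$. Choosing $a=\theta=\eta^{1/3}$ gives, in the thermodynamic limit,

$$
D_j^{\rm meas}=D+O(\eta^{1/3})\qquad\text{for all }t_j\le\eta^{-p}, \tag{18}
$$

where the constant also depends on $\chi$. No assumption about thermalization is made.

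*Proof.* Write $\delta=a^2+\eta$. We first bound the absorbed energy, then the change of the BCD, and finally evaluate Eq. (16).

*1. Absorbed energy.* The Berry connection in Eq. (10) is not small compared with $\eta$, but along a line its lowest-band part can be removed. Let $u_1$ be the first column of $u$ and $\mathcal A_y=iu_1^\dagger\partial_yu_1$. We multiply $u_1(\mathbf k+\mathbf q)$ by

$$
\exp\Big[i\int_0^{q_y}ds\,\mathcal A_y(\mathbf k+s\mathbf e_y)\Big].
$$

Since $q_y$ is bounded, this phase is uniformly analytic and periodic in $\mathbf k$. Section II B therefore applies in the new frame, with $\zeta=a+\eta$.

Now $B_c=H_c(q_y)$ contains only the dispersion and the interaction. It is $O(\eta)$, and so are its derivatives with respect to $q_y$. Using $\zeta^2/\Delta\le2\eta\delta$ in Eq. (13), we obtain

$$
G_c(t)=H_c(0)+af(t)\,\partial_{q_y}H_c(0)+O(\eta\delta).
$$

For $t\ge2\pi$ this operator is periodic, with time average $\bar G=H_c(0)+O(\eta\delta)$.

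Following the high-frequency construction of Ref. [16], we write $G_c=\eta g(t)$ with $g=O(1)$. We seek formal series $Z(t)=\sum_{l\ge1}\eta^lZ_l(t)$ and $H_F=\sum_{l\ge1}\eta^lH_l$, periodic and constant respectively, such that

$$
e^{iZ}G_ce^{-iZ}-\int_0^1d\lambda\,e^{i\lambda Z}\dot Ze^{-i\lambda Z}=H_F .
$$

At order $l$ this says that $H_l+\dot Z_l$ equals a known periodic local polynomial, which is $g$ for $l=1$. We take $H_l$ to be its time average and obtain a periodic $Z_l$ by integration.

The series $e^{-iZ}H_Fe^{iZ}$ is conserved under $G_c$ order by order. Its truncation $I(t)$ after order $\eta^{p+1}$ contains only $c$ operators and satisfies

$$
I=H_c(0)+O(\eta\delta),\qquad \dot I+i[G_c,I]=O(\eta^{p+2}).
$$

The other terms of Eq. (13) hardly change $\langle I\rangle'$. First, $K$ commutes with $I$. Second, $[G_d,I]$ is of type $d$, so its expectation is $O(\nu)$. Third, $\|[R,I]\|\le C\Delta^{-m}L^2$, by (c) applied to each monomial of $I$. Equation (14) and $\Delta^{-1}\le\eta$ then give

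$$
\Big|\frac{d}{dt}\langle I\rangle'\Big|\le C\eta^{p+2}\qquad(2\pi\le t\le\eta^{-p}).
$$

During the initial ramp, the same estimates and $[G_c,H_c(0)]=O(\eta^2)$ show that $\langle H_c(0)\rangle'$ changes by $O(\eta^2)$. Its total change up to time $\eta^{-p}$ is therefore $O(\eta\delta)$.

At $t=0$ and at $t=t_j$ we have $\mathbf q=0$. The physical Hamiltonian is then $H(0)=\Delta K+B_0$, where $B_0=O(\eta)$ has $c$ part $H_c(0)$. Equation (15) gives $\Delta\langle K\rangle=O(\eta\delta)$. Since $S=O(\zeta/\Delta)$, Eqs. (11) and (14) give

$$
\langle B_0\rangle=\langle B_0\rangle'+O(\eta^2)=\langle H_c(0)\rangle'+O(\eta^2).
$$

This proves the bound on the absorbed energy.

*2. Change of the BCD.* Unitary evolution conserves the entropy, and $H(t)$ conserves the particle number. The free energy of the state at $t_j$ therefore exceeds its equilibrium value by at most $C\eta\delta L^2$.

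We use this state as a trial state for $H(0)\pm\theta\eta\hat D$, in the manner of the standard convexity argument [24]. With $D_j=\langle\hat D\rangle$ at time $t_j$, we obtain

$$
\Phi(\pm\theta)\le\Phi(0)+C\delta\pm\theta D_j .
$$

The two signs together give

$$
|D_j-D|\le\frac{C\delta+w(\theta)}{\theta}. \tag{19}
$$

*3. Second harmonic.* Let $\bar\Omega_j(s)=\int_{\mathbf k}n(\mathbf k,t_j)\,\Omega(\mathbf k+s\mathbf e_y)$, so that $\bar\Omega_j'(0)=-D_j$. We apply Theorems 1 and 2 to the cycle starting at $t_j$. The group velocity is $O(\eta)$, and hence

$$
\begin{aligned}
X_x(t_j+t)-X_x(t_j)&=-\int_0^{a\sin t}ds\,\bar\Omega_j(s)+O(\eta)\\
&=-\bar\Omega_j(0)\,a\sin t+\tfrac12D_j\,a^2\sin^2t-\tfrac16\bar\Omega_j''(0)\,a^3\sin^3t+O(a^4+\eta).
\end{aligned}
$$

The odd powers of $\sin t$ do not contribute to Eq. (16), and $\int_0^{2\pi}\cos(2t)\sin^2t\,dt=-\pi/2$. Thus $D_j^{\rm meas}=D_j+O(a^2+\eta/a^2)$. Combining this with Eq. (19) proves Eq. (17). ∎

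As an example, we give a model in which the susceptibility condition holds and the whole signal is due to interactions. Take a square lattice with two orbitals at the origin of each cell, $W=0$, $\kappa=Q$, and the lowest-band state

$$
u_1=\Big(\sqrt{\tfrac{1+z}{2}},\ \sqrt{\tfrac{1-z}{2}}\,e^{i\phi}\Big)^{\mathsf T},\qquad z=\frac{1+\cos k_y}{3},\qquad \phi=k_x+\sin k_x .
$$

This model has TRS. Its Berry curvature is

$$
\Omega=\tfrac12(\partial_xz\,\partial_y\phi-\partial_yz\,\partial_x\phi)=\tfrac16\sin k_y\,(1+\cos k_x).
$$

At $U=0$ the momentum distribution is constant, so $D=0$ at every temperature. We now add the Hubbard interaction $U\sum_i n_{i\uparrow}n_{i\downarrow}$, where $i$ runs over cells and orbitals. We set $\mu=0$, $T=\eta$ and $U=\gamma\eta$.

The fermionic perturbation series for the grand potential converges uniformly in volume, within a radius controlled by the summed absolute values of the propagator and of the vertices [25]. After imaginary time is rescaled to $[0,1]$, the propagator here is

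$$
\tfrac12P+\frac{e^{-\tau\Delta/T}}{1+e^{-\Delta/T}}\,Q .
$$

It is summable in space uniformly in $\tau$ and $\Delta/T$. The vertices have sizes $O(\gamma)$ and $O(\theta)$. Therefore $\Phi$ is analytic and uniformly bounded in a fixed complex neighborhood of $\gamma=\theta=0$. Cauchy's estimate gives $w(\theta)\le\chi\theta^2$ for small $\gamma$, as required.

At first order in $\gamma$ only the Hartree term contributes. Let $\bar z=\int_{\mathbf k}z=1/3$. Each free lowest-band mode has occupation $1/2$. Averaging the opposite-spin density over the two orbital weights gives the energy shift $\Sigma(\mathbf k)=U(1+\bar zz)/4$. Summed over spin, this changes $n(\mathbf k)$ by $-\Sigma/2T$. Since $\int_{\mathbf k}z\,\partial_y\Omega=1/36$, we obtain for $L\to\infty$

$$
D=\frac{\gamma\bar z}{8}\int_{\mathbf k}z\,\partial_y\Omega+O(\gamma^2+e^{-\Delta/T})=\frac{U}{864\,T}+O(\gamma^2+e^{-\Delta/T}). \tag{20}
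$$

For small fixed $\gamma$ this is nonzero and stays so as $\eta\to0$. By Eq. (18), the frequency-doubled Hall signal measures it for times longer than any power of $1/U$.

## III. Conclusions

We have derived the nonlinear Hall response of driven lattice fermions from the interacting many-body dynamics, with errors that are uniform in the system size. The Hall displacement is determined by the Berry curvature of the band and the exact momentum distribution. In an isolated narrow band this holds at any ratio of interaction to bandwidth. Under ac driving the second harmonic measures the equilibrium BCD for a superpolynomial number of cycles, and interactions can create this signal in a band where free atoms show none.

The results have three limitations. The long-time statements require the separation of scales in Eq. (9); for a wide band only Theorem 1 applies, and it is informative only at weak coupling. Equation (18) requires a finite susceptibility, which may fail at a phase transition, although Eq. (17) remains valid there. Finally, the bounds are asymptotic and refer to a uniform gas, and we have not evaluated their constants. Driving slower than the collision rate is not covered, and we do not claim that $D$ equals the adiabatic coefficient of Ref. [10].
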